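\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newenvironment{proof}{\par\noindent\emph{Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\title{Rapidly Rotating Singular Perturbations of the Laplacian:\\
a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of a paper by Correggi and Dell'Antonio asserts that a point
interaction rotating in $\R^3$ acts, as its angular velocity tends to infinity,
like an interaction supported on a circle. We show that this is false and give a
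short proof of the correct statement: the propagator converges strongly to the
free one, for every self-adjoint realization. For a rotating point in $\R^2$ with
fixed von Neumann parameter there is no strong limit, unless the interaction is
absent. For rotating blades we prove their theorems, with a missing factor
$1/2\pi$ restored, for blades of any shape in a half-plane.
\end{abstract}

\section{Introduction}

Consider a particle in $\R^d$, $d=2,3$, and a potential $W$ which turns with
angular velocity $\omega>0$ about the $x_3$-axis (about the origin if $d=2$).
The formal Hamiltonian is
\[
H(t)=H_0+e^{-i\omega tJ}\,W\,e^{i\omega tJ},\qquad
H_0=-\Delta,\quad J=-i(x_1\partial_2-x_2\partial_1).
\]
In the turning frame the system is autonomous. Its generator is a self-adjoint
realization $K$ of $H_0-\omega J+W$, and the propagator in the inertial frame is
\begin{equation}\label{U}
U(t,s)=e^{-i\omega tJ}\,e^{-i(t-s)K}\,e^{i\omega sJ}.
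\end{equation}

Enss, Kostrykin and Schrader \cite{EKS} proved that for regular potentials
$U(t,s)$ converges strongly, as $\omega\to\infty$, to the evolution in the
angular mean of $W$. Correggi and Dell'Antonio \cite{CD} treated potentials
concentrated on a point or on a flat blade. Their main result
\cite[Theorem 2.4]{CD} says that for a point in $\R^3$ the limit is generated by
a singular perturbation $H_{\gamma,C}$ of $H_0$ on the circle traced by the point.

\emph{That statement is false, so it cannot be proved as printed.} The strong
limit does exist, but it is a different one. We settle the question for all four
models of \cite{CD}.
\begin{itemize}
\item For a point in $\R^3$ the limit is $e^{-i(t-s)H_0}$. This holds for every
self-adjoint realization, even one chosen differently for each $\omega$, and
comes with a rate (Theorem \ref{T3}).
\item For a point in $\R^2$ there is no strong limit (Theorem \ref{T2}),
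contrary to \cite[Theorem 3.4]{CD}.
\item For blades, Theorems 4.4 and 5.4 of \cite{CD} hold once the limiting
potential is divided by $2\pi$ (Theorem \ref{TB}).
\end{itemize}
We know of no earlier correction or other proof of these results.

The proof of the first result consists of Section 2 and the Appendix. It rests
on two facts. On a fixed angular momentum sector, a point interaction changes
the resolvent by at most a constant divided by the norm of the Green's function.
This norm tends to infinity, as one sees by rescaling a single integral. We need
no spherical waves, no operators on a circle, and no classification of the
extensions. For blades, one Gaussian estimate replaces the angular momentum
cut-offs and quadratic forms of \cite{CD}.

Several ingredients are borrowed. Comparing resolvents sector by sector after a
shift by $m\omega$ is the method of \cite{EKS}, also followed in \cite{CD}; the
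Neumann series of Section 4 has its model in \cite{EKS} too. The identity in
Lemma \ref{red} comes from the usual proof of Trotter's theorem
\cite[Theorem IX.2.16]{Kato}. The free kernel evaluated along the path of a
moving point underlies the Volterra equation of Dell'Antonio, Figari and Teta
\cite{DFT}; see Posilicano \cite{Pos} for another approach to moving points.
Bounding a resolvent by the time integral of a dispersive estimate goes back to
Kato \cite{K66}, and Lemma \ref{disp} is akin to the $N$-body estimates of Iorio
and O'Carroll \cite{IO}. No result of \cite{CD} is used.

Let us fix the notation. Scalar products are linear in the second entry, and
$\langle\,\cdot\,\rangle$ is the mean over $\theta\in[0,2\pi]$. The operator
$P_m=\langle e^{-im\theta}e^{i\theta J}\rangle$ projects onto
$\cH_m=\ker(J-m)$, $m\in\mathbb Z$. We write $H_\omega$ for the generator of
\[
e^{-itH_\omega}=e^{i\omega tJ}e^{-itH_0}.
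\]
It commutes with $H_0$ and $P_m$, and $H_\omega+m\omega=H_0$ on $\cH_m$. The
group preserves the Schwartz space, so that space, and hence $C_0^\infty(\R^d)$,
is a core on which $H_\omega=H_0-\omega J$. For self-adjoint $A$ and $\im z>0$
we shall often use
\begin{equation}\label{res}
(A-z)^{-1}=i\int_0^\infty e^{izt}e^{-itA}\,dt,\qquad
\im z\,\|(A-z)^{-1}v\|^2=\im\big(v,(A-z)^{-1}v\big).
\end{equation}

\section{The Rotating Point Interaction in 3D}

\subsection{The Hamiltonian}

Fix a point $y$ at distance $a>0$ from the axis, and let $S$ be the restriction
of $H_\omega$ to $C_0^\infty(\R^d\setminus\{y\})$. The Hamiltonians of a
rotating point interaction are the self-adjoint extensions $K$ of $S$.

For non-real $z$ let $G_z\in L^2$ solve $(H_\omega-z)G_z=\delta_y$, and let
$G^0_z$ be the same function for $\omega=0$. Proposition \ref{green} constructs
$G_z$ and shows that
\begin{equation}\label{facts}
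\Ran(S-z)^\perp=\mathbb C\,G_{\bar z},\qquad
\|G_{\bar z}\|=\|G_z\|,\qquad P_mG_{z-m\omega}=P_mG^0_z .
\end{equation}
By von Neumann's theorem the extensions form a family $K_\alpha$,
$\alpha\in[0,2\pi)$, where $K_\alpha$ is the one whose domain contains
$G_i+e^{i\alpha}G_{-i}$, and $K_\pi=H_\omega$. This is the parametrization of
\cite{CD}. All of this holds for $d=2$ as well.

\subsection{Asymptotic Limit of Rapid Rotation}

\begin{teo}\label{T3}
Let $d=3$, and for each $\omega$ let $K$ be any self-adjoint extension of $S$.
Then, uniformly for $t-s$ in bounded sets,
\[
\slim_{\omega\to\infty}U(t,s)=e^{-i(t-s)H_0}.
\]
Moreover, if $\psi\in\cH_m\cap H^4(\R^3)$ and $\omega\geq\omega_0(m,a)$, then
\[
\big\|U(t,s)\psi-e^{-i(t-s)H_0}\psi\big\|\leq
\frac{3\,(2+|t-s|)}{\sqrt{a\omega}}\,\big\|(H_0-i)^2\psi\big\|.
\]
\end{teo}

\begin{proof}
Put $z=i-m\omega$ and $D=(K-z)^{-1}-(H_\omega-z)^{-1}$. Then $\|D\|\le2$. Since
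both $K$ and $H_\omega$ extend $S$, $D$ vanishes on $\Ran(S-z)$, and therefore
on its closure $G_{\bar z}^\perp$. For $\psi\in\cH_m$, (\ref{facts}) gives
\[
\|D\psi\|\leq 2\,\frac{|(G_{\bar z},\psi)|}{\|G_{\bar z}\|}
=2\,\frac{|(G^0_{-i},\psi)|}{\|G_{i-m\omega}\|}.
\]
Now $\|G^0_{-i}\|^2=(4\sqrt2\,\pi)^{-1}$, and
$\|G_{i-m\omega}\|^2\sim a\omega/8\pi$ by Lemma \ref{grow} below. Hence, for
large $\omega$,
\[
\big\|\big[(K+m\omega-i)^{-1}-(H_0-i)^{-1}\big]P_m\big\|=\|DP_m\|
\leq 3\,(a\omega)^{-1/2}.
\]
Both claims now follow from Lemma \ref{red} with $H=H_0$.
\end{proof}

\begin{lem}\label{grow}
If $d=3$, then
$\lim_{\omega\to\infty}\omega^{-1}\|G_{i-m\omega}\|^2=a/8\pi$ for every $m$.
\end{lem}

\begin{proof}
Take $z=i-m\omega$ in (\ref{norm}). The free term is
$\re\sqrt z/4\pi=O(\sqrt\omega)$. Substituting $t=\sigma/\omega^2$ in the
integral, we get
\[
\frac{\|G_z\|^2}{\omega}=o(1)+\re\int_0^\infty
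\frac{e^{iz\sigma/\omega^2}}{(4\pi i\sigma)^{3/2}}
\Big[e^{ia^2\omega^2\sin^2(\sigma/2\omega)/\sigma}-1\Big]d\sigma .
\]
The integrand is dominated by $\sigma^{-3/2}\min(2,a^2\sigma/4)$. The limit is
therefore
\[
\re\int_0^\infty\frac{e^{ia^2\sigma/4}-1}{(4\pi i\sigma)^{3/2}}\,d\sigma
=\frac a{8\pi},
\]
because $\int_0^\infty\sigma^{-3/2}(e^{-p\sigma}-1)\,d\sigma=-2\sqrt{\pi p}$
for $\re p\ge0$.
\end{proof}

\begin{lem}\label{red}
Let $d=2$ or $3$ and $\im z>0$. Let $K=K(\omega)$ be self-adjoint, and let $H$
be self-adjoint, rotation invariant and independent of $\omega$. Put
\[
D_m=\big[(K+m\omega-z)^{-1}-(H-z)^{-1}\big]P_m .
\]
If $P_mD_m\to0$ weakly for every $m$, then $U(t,s)\to e^{-i(t-s)H}$ strongly,
uniformly for bounded $t-s$. For $\varphi\in\cH_m$ and $\psi=(H-z)^{-2}\varphi$,
\[
\|U(t,s)\psi-e^{-i(t-s)H}\psi\|\le\big(2/\im z+|t-s|\big)\|D_m\|\,\|\varphi\|.
\]
\end{lem}

\begin{proof}
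Write $A=K+m\omega$, $r=(A-z)^{-1}$ and $r_0=(H-z)^{-1}$. For $\varphi\in\cH_m$
the hypothesis gives $(r_0\varphi,r\varphi)\to\|r_0\varphi\|^2$ and, by
(\ref{res}), $\|r\varphi\|\to\|r_0\varphi\|$. Thus $D_m\to0$ strongly.

For $\psi=r_0^2\varphi$ we have
$U(t,s)\psi=e^{-i\omega t(J-m)}e^{-i(t-s)A}\psi$. The first factor is unitary
and fixes $e^{-i(t-s)H}\psi\in\cH_m$. So it is enough to estimate
$e^{-itA}\psi-e^{-itH}\psi$. Differentiate
$u\mapsto e^{-i(t-u)A}\,r\,r_0\,e^{-iuH}\varphi$ and integrate over $[0,t]$:
\[
e^{-itA}\psi-e^{-itH}\psi=D_mr_0e^{-itH}\varphi-e^{-itA}D_mr_0\varphi
+i\int_0^te^{-i(t-u)A}D_me^{-iuH}\varphi\,du .
\]
This proves the inequality. For $t$ in a bounded interval, $D_m$ acts here on a
fixed compact set of vectors, so the right side tends to zero uniformly. Such
vectors $\psi$, with $m\in\mathbb Z$, span a dense subspace.
\end{proof}

\noindent\textbf{Remark.} By uniqueness of limits, Theorem 2.4 of \cite{CD}
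could hold only if $H_{\gamma,C}=H_0$. The integrals defining $\gamma$ and
$\Gamma_{\gamma,C}$ there both diverge logarithmically, but only their finite
difference enters the resolvent. By the formula for $1/\beta$ in the proof of
\cite[Lemma 2.1]{CD}, the operator $(H_{\gamma,C}-i)^{-1}-(H_0-i)^{-1}$ acts on
$\cH_0$ as
\[
\psi\mapsto\frac{i(1+e^{-i\alpha})}{2\|P_0G^0_i\|^2}\,
(G^0_{-i},\psi)\,P_0G^0_i .
\]
This is not zero when $\alpha\neq\pi$, so the theorem fails whenever an
interaction is present. The faulty step is the claim that
$\|(1-P_m)G_{z-m\omega}\|\to0$, obtained by passing to the limit under an
integral without a dominating function. By Lemma \ref{grow}, this norm tends to
infinity for $z=i$.

\section{The Rotating Point Interaction in 2D}

\subsection{The Hamiltonian}

Let $d=2$ and let $K_\alpha$ be as in Section 2.1. From
$(K_\alpha+i)(G_i+e^{i\alpha}G_{-i})=2iG_i$ we obtain
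$(K_\alpha+i)^{-1}G_i$, and likewise $(K_\pi+i)^{-1}G_i$. The two resolvents
agree on $G_i^\perp$. Therefore
\begin{equation}\label{krein}
(K_\alpha+i)^{-1}\psi=(H_\omega+i)^{-1}\psi
+\frac{1+e^{i\alpha}}{2i}\,\frac{(G_i,\psi)}{\|G_i\|^2}\,G_{-i}.
\end{equation}
The number $N=\|P_0G_{\pm i}\|^2=\|P_0G^0_{\pm i}\|^2$ does not depend on
$\omega$. It is positive, since $(G^0_i,(H_0+i)u)=u(y)\neq0$ for a radial
Gaussian $u$.

\subsection{Asymptotic Limit of Rapid Rotation}

\begin{teo}\label{T2}
Let $d=2$, $K=K_\alpha$ with fixed $\alpha\ne\pi$, and $\psi=P_0G^0_i$. There is
no sequence $\omega_j\to\infty$ along which $U(0,t)\psi$ converges in norm for
almost every $t>0$. In particular $U(t,s)$ does not converge strongly to a
unitary group.
\end{teo}

\begin{proof}
Suppose there is such a sequence. Since $\psi\in\cH_0$, we have
$U(0,t)\psi=e^{itK}\psi$, so that
$(K+i)^{-1}\psi=-i\int_0^\infty e^{-t}U(0,t)\psi\,dt$ converges in norm. In
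(\ref{krein}), $(H_\omega+i)^{-1}\psi$ and $(G_i,\psi)=N$ are independent of
$\omega$, and $\|G_i\|^2\to N+\frac14$ by Lemma \ref{quarter} below. Hence
$G_{-i}$ converges in norm to a vector $G$ with $\|G\|^2=N+\frac14$.

Let $m\ne0$, and let $\varphi\in\cH_m$ have compactly supported Fourier
transform. By (\ref{facts}),
\[
|(G_{-i},\varphi)|=|(G^0_{m\omega-i},\varphi)|\le
\frac1{2\pi}\int\frac{|\hat\varphi(p)|\,dp}{|p^2-m\omega-i|}\longrightarrow0 .
\]
So $G=P_0G=P_0G^0_{-i}$ and $\|G\|^2=N$, a contradiction.
\end{proof}

\begin{lem}\label{quarter}
If $d=2$, then $\lim_{\omega\to\infty}\|G_i\|^2=N+\frac14$.
\end{lem}

\begin{proof}
Put $F(t,\theta)=t^{-1}e^{-t}\sin\big(a^2\sin^2(\theta/2)/t\big)$. We claim that
\begin{equation}\label{two}
4\pi\|G_i\|^2=\frac\pi2+\int_0^\infty F(t,\omega t)\,dt,\qquad
4\pi N=\int_0^\infty\langle F(t,\cdot)\rangle\,dt .
\end{equation}
The first formula is (\ref{norm}), with $\|G^0_i\|^2=1/8$. For the second, use
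the notation of the Appendix and (\ref{res}):
\[
N=\lim_{\eps\to0}\re\int_0^\infty e^{-t}\langle k(\eps+it,\cdot)\rangle\,dt .
\]
Here $\langle k(w,\cdot)\rangle=(4\pi w)^{-1}e^{-\zeta}I_0(\zeta)$ with
$\zeta=a^2/2w$. The standard Bessel bound
$|e^{-\zeta}I_0(\zeta)|\le C|\zeta|^{-1/2}$ for $\re\zeta\ge0$ provides the
dominating function $Ce^{-t}t^{-1/2}$, and (\ref{two}) follows.

For $\delta>0$, splitting into periods shows that
$\int_\delta^\infty F(t,\omega t)\,dt\to
\int_\delta^\infty\langle F(t,\cdot)\rangle\,dt$. It remains to prove
\begin{equation}\label{small}
\limsup_{\omega\to\infty}\Big|\int_0^\delta F(t,\omega t)\,dt-\frac\pi2\Big|
\le C\sqrt\delta .
\end{equation}
With $s=\omega t/2$, $\lambda=a^2\omega/2$ and $f(s)=s^{-1}\sin^2s$, this
integral becomes
\[
\int_0^{\omega\delta/2}e^{-2s/\omega}\sin(\lambda f(s))\,\frac{ds}s .
\]
On $[0,4]$ the exponential can be replaced by $1$ at a cost $8/\omega$. On
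$[0,1]$ we have $f'>0$, with $f(0)=0$. The substitution $u=f(s)$ gives a
Dirichlet integral, with limit $\pi/2$. On $[1,4]$, $f'$ has finitely many
zeros, and the Riemann--Lebesgue lemma gives the limit $0$.

For $s\ge4$ we use $sf'=\sin2s-s^{-1}\sin^2s$ and $sf''=2\cos2s-2f'$. They imply
$|f'|\le5/16$ and $|sf''|\le3$. On the interval
$A_j=\{s\ge4:|s-j\pi/4|\le\pi/8\}$ they also imply $|sf''|\ge3/4$ for even $j$,
and $|sf'|\ge1/3$ for odd $j$. Consequently
\[
\Big|\int_Ae^{i\lambda f}ds\Big|\le C\sqrt{j/\lambda}
\qquad\text{for every interval }A\subset A_j .
\]
For even $j$ this is van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}:
a real phase $\phi$ with $|\phi''|\ge\mu$ on $A$ satisfies
$|\int_Ae^{i\phi}|\le C\mu^{-1/2}$. For odd $j$, one integration by parts gives
the bound $C\min(1,j/\lambda)$. The weight $e^{-2s/\omega}/s$ is decreasing, so
by the second mean value theorem $A_j$ contributes at most $C(j\lambda)^{-1/2}$.
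The sum over $j\le C\omega\delta$ is at most $C\sqrt\delta$, which proves
(\ref{small}).
\end{proof}

\section{The Rotating Blade in 3D and 2D}

\subsection{The Hamiltonian}

Let $\Sigma=\{x\in\R^d:x_2=0,\ x_1>0\}$ with its surface measure $d\Sigma$, and
let $\tau:H^1(\R^d)\to L^2(\Sigma)$ be the trace. In this section $\alpha$ is a
real measurable function on $\Sigma$ such that $\alpha$ and $b=x_1\alpha$ are
bounded. The interaction is
\[
-\int_\Sigma\alpha\,|\tau\psi|^2\,x_1\,d\Sigma=-(\tau\psi,b\,\tau\psi).
\]
The measure $x_1d\Sigma$ is the one used in \cite{CD}, where $\alpha$ is
continuous and non-zero on a half-disc or a segment and is zero elsewhere.

For $\re w>0$ put $T(w,\theta)=\tau\,e^{i\theta J}e^{-wH_0}\tau^*$.

\begin{lem}\label{disp}
The operator $T(w,\theta)$ on $L^2(\Sigma)$ extends strongly continuously to
the set $\re w\ge0$, $w\ne0$, $\cos\theta\ne0$, and there
\[
\|T(w,\theta)\|\le|4\pi w\cos\theta|^{-1/2}.
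\]
\end{lem}

\begin{proof}
In the variable $x_3$, if present, $T$ acts as the contraction
$e^{w\partial_3^2}$. In the variable $s=x_1$, with $c=\cos\theta$, its kernel is
\[
\frac{1}{4\pi w}\,e^{-(s^2+s'^2-2css')/4w}
=E(s)\,\frac{e^{-|c|(s\mp s')^2/4w}}{4\pi w}\,E(s'),\qquad
E(s)=e^{-(1-|c|)s^2/4w},
\]
where $\pm$ is the sign of $c$. We have $|E|\le1$. Up to a reflection, the
middle factor is the kernel of $(4\pi w|c|)^{-1/2}e^{(w/|c|)\partial_s^2}$ on
$L^2(\R)$. Both claims follow from this factorization.
\end{proof}

If $p\ge0$ is periodic and $g\ge0$ is non-increasing, then
\begin{equation}\label{layer}
\int_0^\infty g(t)\,p(\omega t)\,dt\le p^*\int_0^\infty g(t)\,dt,\qquad
p^*=\sup_{L>0}\frac1L\int_0^Lp .
\end{equation}
Indeed this is clear for $g=1_{[0,L]}$, and $g$ is a superposition of such
functions. For $p=|\cos|^{-1/2}$ the constant $p^*$ is finite.

We can now construct the Hamiltonian. For $\eps>0$ let
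$\tau_\eps=\tau e^{-\eps H_0/2}$, a bounded operator, and put
\[
B_\eps(z)=(H_\omega-z)^{-1}\tau_\eps^*,\qquad M_\eps(z)=\tau_\eps B_\eps(z).
\]
For $\im z>0$ we have
$M_\eps(z)=i\int_0^\infty e^{izt}\,T(\eps+it,\omega t)\,dt$. By Lemma \ref{disp},
(\ref{layer}) and dominated convergence, $M_\eps(z)$ tends strongly, as
$\eps\to0$, to
\begin{equation}\label{M}
M(z)=i\int_0^\infty e^{izt}\,T(it,\omega t)\,dt,\qquad\text{and}\quad
\|M_\eps(z)\|,\ \|M(z)\|\le C|\im z|^{-1/2},
\end{equation}
with $C$ independent of $\omega$, $\eps$ and $z$. The same holds for $\im z<0$,
with the integral taken from $0$ to $-\infty$.

By (\ref{res}), $\|B_\eps(z)\|^2\le C|\im z|^{-3/2}$. Let $B(z)$ be a weak limit
point as $\eps\to0$. From $e^{-\eps H_0/2}B_{\eps'}=B_{\eps+\eps'}$ we get
$B_\eps(z)=e^{-\eps H_0/2}B(z)$. Hence $B_\eps\to B$ and $B_\eps^*\to B^*$
strongly, and
\begin{equation}\label{PB}
P_mB(z-m\omega)=P_m(H_0-z)^{-1}\tau^* .
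\end{equation}
Choose $\eta_0>\|\alpha\|_\infty$ with $C\|b\|_\infty\eta_0^{-1/2}\le\frac12$.

\begin{pro}
There is a self-adjoint operator $K$ such that, for $|\im z|\ge\eta_0$,
\begin{equation}\label{KB}
(K-z)^{-1}=(H_\omega-z)^{-1}+B(z)\big(1-bM(z)\big)^{-1}b\,B(\bar z)^* .
\end{equation}
\end{pro}

\begin{proof}
The resolvent of the self-adjoint operator $H_\omega-\tau_\eps^*b\tau_\eps$ is
given by (\ref{KB}) with $B_\eps,M_\eps$ in place of $B,M$. By the Neumann
series it converges strongly to the right side $R(z)$ of (\ref{KB}). Thus $R$
obeys the resolvent identity, and its range is independent of $z$. The range is
dense, because the bound on $B$ gives $-i\eta R(i\eta)\to1$ strongly as
$\eta\to\infty$. By the Trotter--Kato theorem \cite[Theorem VIII.22]{RS}, if
resolvents of self-adjoint operators converge strongly at a point of each
half-plane and a limit has dense range, then they converge to the resolvent of a
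self-adjoint operator.
\end{proof}

Formula (\ref{KB}) says that the domain of $K$ consists of the vectors
$\Psi=\Phi+B(z)\xi$ with $\Phi$ in the domain of $H_\omega$ and
$\xi=b\,(\Phi|_\Sigma+M(z)\xi)$, and that $(K-z)\Psi=(H_\omega-z)\Phi$. With
$\xi=x_1\xi_\Psi$ this is the definition of the blade Hamiltonian in
\cite[Theorems 4.2 and 5.2]{CD}.

\subsection{Asymptotic Limit of Rapid Rotation}

\begin{teo}\label{TB}
Let $K$ be given by (\ref{KB}), and let $V$ be the rotation invariant function
on $\R^d$ which equals $\alpha/2\pi$ on $\Sigma$. Then, uniformly for $t-s$ in
bounded sets,
\[
\slim_{\omega\to\infty}U(t,s)=e^{-i(t-s)(H_0-V)}.
\]
\end{teo}

\begin{proof}
Take $z=i\eta_0$ and $r_m=(H_0-z)^{-1}P_m$. By (\ref{PB}) and (\ref{KB}),
\[
P_m(K+m\omega-z)^{-1}P_m
=r_m+\sum_{j\ge0}r_m\tau^*\big(bM(z-m\omega)\big)^jb\,\tau r_m .
\]
The series converges uniformly in $\omega$, since $\|bM(z-m\omega)\|\le\frac12$.
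By Lemma \ref{aver} below, the right side tends strongly to
$\sum_{j\ge0}r_m(\tau^*b\,\tau r_m)^j$. For $u,v\in\cH_m\cap H^1$ the function
$\bar uv$ is rotation invariant, so cylindrical (or polar) coordinates give
\[
(\tau u,b\,\tau v)=\int_\Sigma\alpha\,\bar uv\,x_1\,d\Sigma=(u,Vv).
\]
The limit is thus $\sum_{j\ge0}r_m(Vr_m)^j=(H_0-V-z)^{-1}P_m$, and Lemma
\ref{red} applies.
\end{proof}

\begin{lem}\label{aver}
For $\im z>0$, $M(z-m\omega)\to\tau(H_0-z)^{-1}P_m\tau^*$ strongly as
$\omega\to\infty$.
\end{lem}

\begin{proof}
Fix $\xi\in L^2(\Sigma)$ and let
$F(t,\theta)=ie^{izt}e^{-im\theta}T(it,\theta)\xi$. By (\ref{M}),
$M(z-m\omega)\xi=\int_0^\infty F(t,\omega t)\,dt$. We first show that
\begin{equation}\label{fejer}
\int_0^\infty F(t,\omega t)\,dt\longrightarrow
\int_0^\infty\langle F(t,\cdot)\rangle\,dt .
\end{equation}
Multiply $F$ by a continuous periodic cut-off with values in $[0,1]$, equal to
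$1$ where $\delta\le t\le1/\delta$ and $|\cos\theta|\ge\delta$, and compactly
supported in $\{t>0,\ \cos\theta\ne0\}$. The product is uniformly continuous,
so for it (\ref{fejer}) follows by splitting into periods. For the remainder use
$\|F\|\le g(t)|\cos\theta|^{-1/2}$ with $g(t)=\|\xi\|t^{-1/2}e^{-t\im z}$. Apply
(\ref{layer}) with $g$ replaced by $g1_{t<\delta}$, then with $g$ replaced by
$\min(g,g(1/\delta))$, and finally with
$p=|\cos|^{-1/2}1_{|\cos|<\delta}$. Each of the three bounds is independent of
$\omega$ and tends to zero with $\delta$. The remainder on the right of
(\ref{fejer}) tends to zero as well, which proves (\ref{fejer}).

To identify the limit, note that for $\eps>0$
\[
i\int_0^\infty e^{izt}\big\langle e^{-im\theta}T(\eps+it,\theta)\big\rangle
\xi\,dt=\tau e^{-\eps H_0}(H_0-z)^{-1}P_m\tau^*\xi .
\]
Let $\eps\to0$. On the left use Lemma \ref{disp} and dominated convergence; on
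the right use $(H_0-z)^{-1}P_m\tau^*\xi\in H^1$.
\end{proof}

\noindent\textbf{Remark.} Theorems 4.4 and 5.4 of \cite{CD} have $\alpha$ in
place of $\alpha/2\pi$. The factor does appear in the formulas for
$\Lambda_\alpha$ in the proofs of Lemmas 4.2 and 5.2 there, and is lost in the
next step.

\section{Conclusions and Perspectives}

The averaging principle of \cite{EKS} extends to blades but not to points. For
points the obstruction is the part of the Green's function outside the given
sector. It tends to zero on smooth test vectors of fixed angular momentum, but
its squared norm grows like $a\omega/8\pi$ in 3D and, for $m=0$, tends to
$\frac14$ in 2D.

The 3D result has a simple heuristic explanation. A point moving with speed
$v=a\omega$ has a cross section of order at most $v^{-2}$. The volume it sweeps
per unit time is therefore of order $v^{-1}$, and the particle is hit less and
less often.

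Theorem \ref{TB} puts no condition on the shape of the blade within $\Sigma$,
and it allows infinite blades when $\alpha$ and $x_1\alpha$ are bounded. Both
questions were raised in the last section of \cite{CD}. For a point in 2D we
have not studied weak limits of the propagator, nor parameters $\alpha$ which
vary with $\omega$.

\appendix
\section{The Green's Function of $H_\omega$}

\begin{pro}\label{green}
Let $d=2$ or $3$. For non-real $z$ there is exactly one $G_z\in L^2(\R^d)$ with
$(H_\omega-z)G_z=\delta_y$ in the sense of distributions. It satisfies
(\ref{facts}), and for $\im z>0$
\begin{equation}\label{norm}
\im z\,\|G_z\|^2=\im z\,\|G^0_z\|^2+\re\int_0^\infty
\frac{e^{izt}}{(4\pi it)^{d/2}}\Big[e^{ia^2\sin^2(\omega t/2)/t}-1\Big]dt .
\end{equation}
\end{pro}

\begin{proof}
For $\omega=0$, Plancherel's theorem gives $G_z^0\in L^2$, with
$\im z\,\|G^0_z\|^2=\re\sqrt z/4\pi$ if $d=3$ and $\im z>0$, and with
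$\|G^0_i\|^2=1/8$ if $d=2$.

Let $\delta_\eps=e^{-\eps H_0/2}\delta_y$, a Gaussian, and
$v_\eps=(H_\omega-z)^{-1}\delta_\eps$. A rotation by $\theta$ moves $y$ by the
distance $2a|\sin(\theta/2)|$. So the formula for the heat kernel gives
\[
\big(\delta_\eps,e^{i\theta J}e^{-itH_0}\delta_\eps\big)=k(\eps+it,\theta),
\qquad k(w,\theta)=(4\pi w)^{-d/2}e^{-a^2\sin^2(\theta/2)/w}.
\]
For $\im z>0$, apply (\ref{res}) to $H_\omega$ and to $H_0$ and subtract:
\[
\im z\,\big(\|v_\eps\|^2-\|e^{-\eps H_0/2}G^0_z\|^2\big)
=\re\int_0^\infty e^{izt}\big[k(\eps+it,\omega t)-k(\eps+it,0)\big]dt .
\]
Since $|e^{-\zeta}-1|\le\min(2,|\zeta|)$ for $\re\zeta\ge0$, the bracket is at
most $t^{-d/2}\min(2,a^2\omega^2t/4)$ in modulus. By dominated convergence,
$\im z\,\|v_\eps\|^2$ tends to the right side of (\ref{norm}) as $\eps\to0$.
Also $\|v_\eps\|$ is unchanged when $z$ is replaced by $\bar z$.

Thus $v_\eps$ has a weak limit point $G_z$ for every non-real $z$, and
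$(H_\omega-z)G_z=\delta_y$. From $e^{-\eps H_0/2}v_{\eps'}=v_{\eps+\eps'}$ we get
$v_\eps=e^{-\eps H_0/2}G_z$, so $v_\eps\to G_z$ in norm. This proves
(\ref{norm}) and $\|G_{\bar z}\|=\|G_z\|$. It also proves
$P_mG_{z-m\omega}=P_mG_z^0$, since $H_\omega+m\omega=H_0$ on $\cH_m$. Uniqueness
holds because $C_0^\infty(\R^d)$ is a core for $H_\omega$.

Finally, $v\in L^2$ is orthogonal to $\Ran(S-z)$ if and only if the distribution
$(H_\omega-\bar z)v$ is supported in $\{y\}$. This distribution belongs to
$H^{-2}_{\rm loc}$. For $d\ge2$ the only such distributions supported in $\{y\}$
are the multiples of $\delta_y$. By uniqueness, $v$ is a multiple of
$G_{\bar z}$.
\end{proof}

\end{document}
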